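\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Persistent tangencies in the H\'enon family]{A direct proof of persistent tangencies in the H\'enon family}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kiriki, Li and Soma proved that, for every small Jacobian $b\neq 0$, the H\'enon family has a parameter interval $J_b$ with persistent, generically unfolding quadratic tangencies, in which homoclinic tangencies of a fixed point are dense.
We give a direct proof.
The invariant curves are obtained from the H\'enon recurrence by the Schwarz lemma, and their thickness is estimated by Koebe's theorem.
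No normal form, invariant foliation or continuity of thickness is needed.
The coexistence of invariant sets with and without SRB measures follows.
In fact, the homoclinic set of the fixed point carries no SRB measure for any parameter in $J_b$.
\end{abstract}

\maketitle

\section{Introduction}

H\'enon \cite{He} proposed the maps $f_{a,b}(x,y)=(1-ax^2+y,bx)$ as simple models with a strange attractor.
One obstacle to understanding them comes from Newhouse's discovery \cite{N0,N1} that tangencies between stable and unstable manifolds can persist under perturbation and give rise to infinitely many sinks.
Robinson \cite{R} proved a version for one-parameter families.
Proofs of Newhouse's theorem by renormalization are given by Palis and Takens \cite[Chapter 6]{PT} and by Berger and De Simoi \cite[Appendix A]{BD}.

Kiriki, Li and Soma \cite{KLS} carried out this construction inside the H\'enon family, with control of the speed at which the tangencies unfold.
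They combined it with results on the absence \cite{N2} and the presence \cite{MV,WY} of SRB measures.
Later constructions of H\'enon maps with infinitely many sinks \cite{BMP,BP} avoid thickness and do not pass through intervals of persistent tangencies.
Our aim is a simpler proof of the theorems of \cite{KLS}.

A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set.
The \emph{homoclinic set} of a saddle is the closure of the union of the basic sets homoclinically related to it.
An \emph{SRB measure} is an ergodic invariant probability measure with compact support, a positive Lyapunov exponent, and absolutely continuous conditional measures along unstable manifolds.
As in \cite{KLS}, we use the form
$$
\varphi_{a,b}(x,y)=(y,a-bx+y^2).
$$
For $ab\neq0$ it is linearly conjugate to $f_{-a,-b}$.
Let $p_{a,b}$ be the fixed point with both coordinates equal to $y_{a,b}=(1+b+\sqrt{(1+b)^2-4a})/2$.

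\begin{mtheorem}\label{thm_A}
There is an open interval $I\ni0$ such that each $b\in I\setminus\{0\}$ admits an integer $w>0$ and a non-degenerate closed interval $J_b$ with the following properties.
\begin{enumerate}[\rm (i)]
\item The maps $\varphi_{a,b}^w$, $a\in J_b$, have continuations of two non-trivial basic sets $\Lambda_a^{\mathrm{out}}\ni p_{a,b}$ and $\Lambda_a^{\mathrm{in}}$.
For every $a\in J_b$, there is a quadratic tangency between $W^u(\Lambda_a^{\mathrm{out}})$ and $W^s(\Lambda_a^{\mathrm{in}})$ which unfolds generically with $a$.
\item For all $a$ in a dense subset $J'$ of $J_b$, there is a quadratic tangency between $W^u(p_{a,b})$ and $W^s(p_{a,b})$ which unfolds generically with $a$.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}\label{thm_B}
Let $b\in I\setminus\{0\}$.
\begin{enumerate}[\rm (i)]
\item For every $a\in J_b$, no SRB measure of $\varphi_{a,b}$ is supported by the homoclinic set of $p_{a,b}$.
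\item For all $a$ in a residual set $A_b^{(2)}\subset J_b$, the map $\varphi_{a,b}$ has infinitely many sinks.
\item There is a set $A_b^{(3)}$, of positive Lebesgue measure in every open subinterval of $J_b$, on which $\varphi_{a,b}$ has a H\'enon-like strange attractor supporting an SRB measure.
\end{enumerate}
\end{mtheorem}

In \cite{KLS}, assertion (i) is stated on an open dense set $A_b^{(1)}\supset A_b^{(2)}$; here $A_b^{(1)}=J_b$.
The attractors in (iii) are, as there, those of \cite{MV,WY}.
Assertions (i) and (iii) give the following.

\begin{mcorollary}
For $a\in A_b^{(3)}$, a strange attractor with an SRB measure coexists with the homoclinic set of $p_{a,b}$, which has none.
\end{mcorollary}

We now outline the proof and compare it with earlier ones.
The strategy is still Newhouse's: a fixed thin horseshoe is played against a very thick one created near a tangency.
To implement it, \cite{KLS} quotes a renormalization theorem, the thick horseshoes and heteroclinic connections of \cite[Chapter 6]{PT}, the continuity of thickness, compatible foliations, and an Accompanying Lemma for the velocities of their leaves.
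We use none of these results, nor the theorem of Newhouse and Robinson.
Three observations replace them.

First, an orbit segment is determined by its first two terms and also by its last two.
Since the Jacobian is constant, Koebe's theorem therefore bounds distortion in both variables (Lemma \ref{koebe}).
This gives the thickness of both horseshoes, in a form to which the gap argument applies without a line of tangencies.
Second, if the return map is written implicitly and rescaled by one of its own derivatives, renormalization is just Taylor's formula (Lemma \ref{rescale}).
Third, we start from a tangency whose unstable leaf is accumulated \emph{from above} by other leaves.
One of these then touches the lowest stable leaf of the thick horseshoe at the same fold, and the unfolding is read from the single formula \eqref{final}.

Several tools are borrowed.
Parametrizing orbit segments by boundary values goes back to Shilnikov \cite{Sh}, and the identity in Lemma \ref{koebe} is the usual formula for the Jacobian in such coordinates; see \cite{PY}.
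The iteration of square roots appears in \cite{SM}.
The use of the hyperbolic metric for H\'enon maps is due to Hubbard and Oberste-Vorth \cite{HO}, and was developed near $(a,b)=(-2,0)$ by Bedford and Smillie \cite{BS}.
The quadratic limit of return maps is classical \cite{TY,PT}, and Lemma \ref{gap} adapts Newhouse's Gap Lemma.
Our argument relies on analyticity and on the small constant Jacobian, so it does not replace the general smooth theory.
Theorem \ref{thm_B} (ii) and (iii) are deduced from Theorem \ref{thm_A} by the same published results as in \cite{KLS}.

\section{Preliminaries}

For Theorem \ref{thm_A} we need classical complex analysis and standard hyperbolic theory: invariant manifolds, the Inclination Lemma, continuation of basic sets, and the following two facts.
Two homoclinically related basic sets, one of which may be a saddle, lie in a common basic set \cite[Lemma 8]{N1}.
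A basic set containing a fixed point is mixing, hence a basic set for every iterate.

We put $D_r=\{z\in\mathbb C:|z|<r\}$, $H_r=\{z\in D_r:\operatorname{Re}z>0\}$ and $T=[-1/2,1/2]$.
The larger fixed point of $y\mapsto y^2+a$ is $\beta(a)=(1+\sqrt{1-4a})/2$.

\subsection{Boundary value problems}

Writing $\varphi_{a,b}^j(y_0,y_1)=(y_j,y_{j+1})$, we identify real or complex orbits with solutions of
\begin{equation}\label{rec}
y_{j+1}=y_j^2+a-by_{j-1}.
\end{equation}
Two consecutive terms determine all later ones, and all earlier ones if $b\neq0$.

We will put such recurrences in the form
$$
z_j=\Phi_j(z_{j-1},z_j,z_{j+1})\qquad(j\in E),
$$
where $E$ is a finite or infinite interval of integers.
Terms with index adjacent to $E$ are prescribed \emph{boundary values}.
Each $z_j$ ranges over a domain $\Omega_j$ of the form $D_r$ or $\pm H_r$.
The map $\Phi_j$ is holomorphic, possibly with parameters, is real for real arguments, and takes values in a compact set $M_j\subset\Omega_j$.
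Only finitely many pairs $(\Omega_j,M_j)$ occur.

\begin{lemma}\label{solve}
There is $\theta<1$ such that the following hold, with $\theta$ and the implied constants depending only on the pairs $(\Omega_j,M_j)$.
\begin{enumerate}[\rm (i)]
\item The problem has a unique solution. It is holomorphic in the boundary values and parameters, and real when they are real.
\item If the equations and boundary values of two problems agree within distance $k$ of the index $j$, then their solutions differ at $j$ by $O(\theta^k)$.
\item Changing every $\Phi_j$ by at most $\eta$ changes the solution by $O(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify each $\Omega_j$ conformally with $D_1$, and choose $\theta$ so that all $M_j$ lie in $D_\theta$.
Multiplication by $\theta$ is $\theta$-Lipschitz for the hyperbolic distance.
So the Schwarz--Pick lemma for $\Phi_j/\theta$ gives
$$
\operatorname{dist}(\Phi_j(z),\Phi_j(z'))\le\theta\max_{|i-j|\le1}\operatorname{dist}(z_i,z_i').
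$$
Thus $(\Phi_j)$ is a contraction of $\prod M_j$ in the supremum metric, and its iterates converge uniformly.
This proves (i) and (iii).
Applying the inequality $k$ times proves (ii).
\end{proof}

\begin{remark}\label{horseshoe}
We will twice obtain in this way distinct real orbits indexed by $\{+,-\}^{\mathbb Z}$, on which an iterate of $\varphi_{a,b}$ acts as the shift.
Their points $(y_0,y_1)$ form a continuation of basic sets of that iterate.
Indeed, the coding is continuous by (ii), and the set is locally maximal by uniqueness.
Keep only the equations of positive (resp.\ negative) index, and let $y_0$ vary as a boundary value.
By (ii), $(y_0,y_1)$ then describes a graph in the stable (resp.\ unstable) set of the given point.
The tangent lines of these graphs are invariant.
By (ii) and Cauchy's estimate, they contract at a uniform exponential rate in forward (resp.\ backward) time, so they form a hyperbolic splitting.
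\end{remark}

\subsection{Distortion Lemma}

\begin{lemma}\label{koebe}
Fix $a$ and $b\neq0$.
Let $y_0,\dots,y_N$ be orbit segments parametrized holomorphically by $(y_0,y_N)\in B\times B'$, where $B,B'$ are discs.
Then
$$
\frac{\partial y_{N-1}}{\partial y_0}=b^{N-1}\frac{\partial y_1}{\partial y_N}\neq0 .
$$
On the product of the closed concentric discs of half the radii, the modulus of this function varies by a factor at most $K=3^8$.
\end{lemma}

\begin{proof}
Put $v_j=\partial y_j/\partial y_0$ and $w_j=\partial y_j/\partial y_N$.
By \eqref{rec}, the quantity $v_jw_{j+1}-v_{j+1}w_j$ is multiplied by $b$ at each step.
It equals $w_1$ for $j=0$ and $v_{N-1}$ for $j=N-1$, which proves the identity.
Since two consecutive terms determine the orbit, $y_N\mapsto y_1$ is univalent for fixed $y_0$, and $y_0\mapsto y_{N-1}$ is univalent for fixed $y_N$.
Koebe's distortion theorem gives a factor at most $3^4$ in each variable.
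\end{proof}

\subsection{Thickness of Cantor families}

Consider continuous functions $T\to\mathbb R$ indexed continuously by $\{+,-\}^{\mathbb N}$.
Fixing the first $k\ge0$ signs defines a \emph{cylinder} of depth $k$, and the next sign divides it into two \emph{halves}.
The functions form a \emph{Cantor family} if, in every cylinder, all members of one half lie strictly below all members of the other.
Each cylinder $C$ then has a bottom $f$ and a top $g$.
We write $C=[f,g]$ and call the function $|C|=g-f$ its \emph{width}.
The family has \emph{thickness at least} $\tau$ if
$$
\min_T(f_1-f_0),\ \min_T(f_3-f_2)\ \ge\ \tau\max_T(f_2-f_1)
$$
whenever $[f_0,f_1]$ and $[f_2,f_3]$ are the lower and upper halves of a cylinder.

For members $q,s$ of two Cantor families $\mathcal Q,\mathcal S$, put
$$
\Delta(q,s)=\min_T(q-s).
$$
Write $q\prec s$ if $\Delta(q,s)<0$, and $s\prec q$ if $\Delta(q,s)>0$.
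Cylinders $[q_0,q_3]$ and $[s_0,s_3]$ are \emph{linked} if $q_0\prec s_0\prec q_3\prec s_3$ or $s_0\prec q_0\prec s_3\prec q_3$.

\begin{lemma}\label{gap}
Let $\mathcal Q,\mathcal S$ have thickness at least $\tau,\tau'$, with $\tau\tau'>1$.
Then any two linked cylinders contain members $q,s$ with $\Delta(q,s)=0$.
\end{lemma}

\begin{proof}
Suppose not.
Then $\prec$ and the pointwise orders define a total order on the union of the two cylinders.
If $q\prec s<s'\prec q'$, then
\begin{equation}\label{inside}
\min(s'-s)\le\Delta(q',s)-\Delta(q',s')<\Delta(q',s)-\Delta(q,s)\le\max(q'-q).
\end{equation}
In the same way, $s\prec q<q'\prec s'$ implies $\min(q'-q)<\max(s'-s)$.

We claim that one or both cylinders of a linked pair can be replaced by halves so that the pair stays linked.
By symmetry, assume $q_0\prec s_0\prec q_3\prec s_3$, and number the ends of the halves as above.
If $s_0$ lies between the ends of a half of $[q_0,q_3]$, that half is linked with $[s_0,s_3]$.
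The case where $q_3$ lies between the ends of a half of $[s_0,s_3]$ is similar.
Otherwise $q_1\prec s_0\prec q_2$ and $s_1\prec q_3\prec s_2$.
If $s_1\prec q_2$, then \eqref{inside} and its counterpart give
$$
\min(s_1-s_0)<\max(q_2-q_1),\qquad\min(q_3-q_2)<\max(s_2-s_1),
$$
contrary to $\tau\tau'>1$.
So $s_0\prec q_2\prec s_1\prec q_3$, and the claim follows.

Repeating this, we get linked pairs in which one cylinder has arbitrarily small width.
An end of the other cylinder lies between its ends, so $|\Delta|$ takes arbitrarily small values.
By compactness $\Delta$ has a zero, a contradiction.
\end{proof}

\subsection{Quadratic tangencies}\label{s_tangency}

Let $|b|<0.005$.
Our tangencies occur between graphs of functions
$$
q=t^2+a-bu(t,a)\quad(t\in D_1)\qquad\text{and}\qquad s=s(t,a)\quad(t\in D_6),
$$
where $u$ and $s$ are holomorphic, real for real arguments, and bounded by $3$.
By Cauchy's estimates, $\partial_t^2(q-s)>1$ on $T$, and $\partial_t(q-s)$ has opposite signs at the ends of $T$.
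So the minimum $\Delta=\Delta(q,s)$ is attained at a unique interior point.
The Morse lemma gives analytic coordinates near that point, depending analytically on $a$, in which the graphs are $y=0$ and $y=x^2+\Delta$.
Thus $\Delta=0$ means a \emph{quadratic tangency}, which \emph{unfolds generically} if $\partial_a\Delta\neq0$.
Since $\partial_a\Delta$ is the value of $\partial_a(q-s)$ at the minimum point, both $\Delta$ and $\partial_a\Delta$ are continuous under uniform convergence of $q,s$ on complex domains.

\section{The outer basic set and a first tangency}

Let $|a+2|<0.01$ and $|b|<0.005$, and put
$$
V_+=H_{1.75},\qquad V_-=-H_{1.95},\qquad L_\pm=\pm H_3 .
$$
A \emph{word} is a sequence of domains for the terms $y_j$ in which the allowed successors are
$$
V_+\to V_-,\,D_1;\qquad V_-\to V_+,\,V_-,\,D_1;\qquad L_\pm\to L_+,\,V_+,\,V_- .
$$
The disc $D_1$ is used only for a right boundary value.
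A left boundary value ranges over $D_6$.
Write \eqref{rec} as
$$
y_j=\pm\sqrt{y_{j+1}+by_{j-1}-a},
$$
with the sign of the domain of $y_j$.
The radicand is within $0.04$ of $2+y_{j+1}$.
Its real part exceeds $0.01$, so that of its square root exceeds $0.1$.
Its modulus is less than $2.84$, $3.04$, $3.79$, $5.04$ when $y_{j+1}$ is in $V_-$, $D_1$, $V_+$, $L_+$ respectively.
As $1.75^2>3.06$ and $1.95^2>3.80$, Lemma \ref{solve} applies to every word, with $a,b$ as complex parameters.

The constant word $L_+$ gives $p_a=p_{a,b}$, and the constant word $V_-$ gives the other fixed point $p_a^-$.
For real $a$ and $b\ne0$, the words with $V_-$ at even indices and $V_\pm$ at odd indices give a basic set $\Gamma_a\ni p_a^-$ of $\varphi_{a,b}^2$, by Remark \ref{horseshoe}.
For $\omega\in\{+,-\}^{\mathbb N}$, take the solution with
$$
y_0=t\in D_1,\qquad y_{1-2k}\in V_{\omega_k},\quad y_{-2k}\in V_-\quad(k\ge1),
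$$
and put $u_\omega(t,a)=y_{-1}$ and $q_\omega=t^2+a-bu_\omega$.
The graph of $q_\omega$ consists of the points $(y_0,y_1)$, and so lies in $W^u(\Gamma_a)$.

\begin{lemma}\label{outer}
For real $a$ and $b\neq0$, $\mathcal Q=\{q_\omega\}$ is a Cantor family.
With $\tau=b^2/(1500K)$, we have $\min|C'|\ge\tau\max|C|$ whenever $C'$ is a half of a cylinder $C$.
In particular, $\mathcal Q$ has thickness at least $\tau$.
\end{lemma}

\begin{proof}
Let $C$ have depth $k$, and put $N=2k+1$.
For all members of $C$ we have $y_{-1}=U(y_{-N},t)$, with one holomorphic function $U$ on $D_6\times D_1$.
By Lemma \ref{koebe}, there is $\kappa>0$ with $\kappa\le|\partial_1U|\le K\kappa$ on $[-3,3]\times T$.
The halves of $C$ are distinguished by the sign of $y_{-N}$, so one lies below the other.
Also $|C|\le6K\kappa|b|$.

Take two members of $C'$ with different $\omega_{k+2}$, and let $d_j=y_j-y_j'$ be the difference of their orbits at the same $t\in T$.
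Then $|d_{-N-2}|\ge0.2$.
Cauchy's estimate for $y_{-N+1}$ as a function of $y_{-N}\in D_6$ gives $|d_{-N+1}|\le|d_{-N}|$.
Using $bd_{j-1}=(y_j+y_j')d_j-d_{j+1}$ twice, we get $|d_{-N-2}|\le49b^{-2}|d_{-N}|$.
Hence $|C'|\ge\kappa|b|^3/245$.
\end{proof}

Let $q_*=t^2+a-bu_*$ be the \emph{bottom of the upper half} of $\mathcal Q$.
Its index does not depend on $a$, since distinct members never meet.
Let $s_*(t,a)$ be the term $y_1$ for the word $L_-L_+L_+\cdots$ on the indices $j\ge1$, with $y_0=t\in D_6$.
Its graph lies in $W^s(p_a)$.

\begin{proposition}\label{first}
For all sufficiently small real $b\neq0$, there is a real point $(t_*,a_*)=(0,-2)+O(b)$ at which $h=q_*-s_*$ satisfies $h=\partial_th=0$ and $\partial_ah>0$.
For $a=a_*$, the following hold.
\begin{enumerate}[\rm (i)]
\item $\Gamma_a$ and $p_a$ lie in a basic set $\Lambda_a^{\mathrm{out}}$ of $\varphi_{a,b}^2$.
\item The graph of $q_*$ crosses $W^s(p_a)$ transversely at values of $t$ arbitrarily close to $t_*$, on both sides of $t_*$.
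\end{enumerate}
\end{proposition}

\begin{proof}
For $b=0$ we have $s_*=-\beta(a)$.
Therefore
$$
q_\omega-s_*=t^2+a+\beta(a)+O(b),
$$
uniformly in $\omega$ and in complex $(t,a)$.
The function $a+\beta(a)$ vanishes at $-2$ with derivative $2/3$, so the implicit function theorem gives $(t_*,a_*)$.

(i) If $q$ is in the lower half of $\mathcal Q$, the strictly convex function $q-s_*$ is negative at $t_*$ and positive at the ends of $T$.
So $W^u(\Gamma_a)$ crosses $W^s(p_a)$ transversely.
The word $\cdots L_+L_+$ with $y_0=t\in L_+$ gives an arc
\begin{equation}\label{arc}
y=t^2+a-by_{-1}(t),\qquad0<t<3,\quad|y_{-1}|<3,
\end{equation}
of $W^u(p_a)$.
The word $V_-V_-\cdots$ gives an arc $y=-1+O(b)$ of $W^s(p_a^-)$.
These cross transversely near $t=1$.
Hence $\Gamma_a$ and $p_a$ are homoclinically related.

(ii) The words $L_-L_+^kV_-V_-\cdots$ give functions $s_k\to s_*$ with graphs in $W^s(p_a^-)$.
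The difference $s_k-s_*$ vanishes for no $(t,a,b)$, since the two forward orbits have different limits.
At $(a,b)=(-2,0)$ it is positive, because $s_*=-2$ and $s_k$ is an iterated preimage of $-1$ under $y^2-2$.
So $s_k>s_*$ for all real arguments.
For large $k$, the strictly convex function $q_*-s_k$ thus has a simple zero on each side of $t_*$, and both tend to $t_*$.
By (i) and the Inclination Lemma, the graph of $s_k$ is a $C^1$ limit of arcs of $W^s(p_a)$.
\end{proof}

We choose $I\subset(-7^{-4},7^{-4})$ so that the proposition holds with $|t_*|<1/4$, and fix $b\in I\setminus\{0\}$ from now on.
For $a$ near $a_*$, the continuation $\Lambda_a^{\mathrm{out}}$ contains $\Gamma_a$ and $p_a$.

\section{Renormalization near the first tangency}

Let $n=2m$ be large.
On the indices $1,\dots,n-1$, take the word $L_-L_+^{m-1}$ followed by the letters of the word of $q_*$ with indices $-(m-1),\dots,-1$.
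For $(y_0,y_n)\in D_6\times D_1$, write
$$
y_1=S_n(y_0,y_n),\qquad y_{n-1}=U_n(y_0,y_n),
$$
suppressing the parameter $a$.
Put
$$
F_n(t,t_+)=q_*(t)-S_n(t,t_+),\qquad e_n(t_-,t)=b\,(u_*(t)-U_n(t_-,t)).
$$
By \eqref{rec}, the segments from $t_-$ to $t$ and from $t$ to $t_+$ join to form an orbit exactly when
$$
G_n(t_-,t,t_+):=F_n(t,t_+)+e_n(t_-,t)=0 .
$$

By Lemma \ref{solve} (ii), $S_n(t,t_+)\to s_*(t)$ and $F_n(t,t_+)\to h(t)$ uniformly, hence locally with all derivatives.
The point $(t_*,a_*)$ is a non-degenerate zero of $(h,\partial_th)$.
So there are real $(t_n,a_n)\to(t_*,a_*)$ such that $F_n=\partial_1F_n=0$ at $t=t_+=t_n$, $a=a_n$.
Let $c,d>0$ be the values of $\frac12\partial_t^2h$ and $\partial_ah$ at $(t_*,a_*)$.
Define $\rho=\rho_n$ and new coordinates $Y,Z,A$ by
$$
c\rho=\partial_2S_n(t_n,t_n)\big|_{a=a_n},\qquad
t=t_n+\rho Y,\quad t_+=t_n+\rho Z,\quad a=a_n+\frac{c\rho^2}{d}A .
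$$
Note that $\rho\to0$, and that $\rho\neq0$ by Lemma \ref{koebe}.

\begin{lemma}\label{rescale}
As $n\to\infty$, we have $e_n=o(\rho^2)$ uniformly on $D_6\times D_{1/2}$, and
$$
F_n/(c\rho^2)\to Y^2+A-Z
$$
locally uniformly in $(Y,Z,A)\in\mathbb C^3$.
\end{lemma}

\begin{proof}
Differentiating \eqref{rec} with $y_0$ fixed gives $|\partial y_n/\partial y_1|\le7^n$, so $|c\rho|\ge7^{-n}$.
Both $u_*(t)$ and $U_n(t_-,t)$ are values of the function $y_{-1}(y_{-m},t)$ defined by their $m-1$ common letters, at points $y_{-m}\in D_3$.
By Lemma \ref{koebe} and Cauchy's estimate, $|\partial y_{-1}/\partial y_{-m}|\le6|b|^{m-1}$ for $t\in D_{1/2}$.
Hence $|e_n|\le36|b|^m=o(\rho^2)$, because $|b|<7^{-4}$.

The second assertion is Taylor's formula at $(t_n,t_n,a_n)$.
There $F_n=\partial_1F_n=0$, $\partial_2F_n=-c\rho$, $\partial_aF_n\to d$ and $\partial_1^2F_n\to2c$, while $\partial_1\partial_2F_n$ and $\partial_2^2F_n$ tend to $0$.
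The remaining terms are $O(\rho^3)$.
\end{proof}

Next we select an outer leaf slightly above $q_*$ at this scale.
Put $\varepsilon=(\tau/(9K))^2$.

\begin{lemma}\label{leaf}
There are tops $\hat q_n$ of cylinders of $\mathcal Q$ and a number $\gamma\in[\tau\varepsilon,\varepsilon]$ such that, along a subsequence, $(\hat q_n-q_*)/(c\rho^2)\to\gamma$ locally uniformly in $(Y,A)\in\mathbb C^2$.
\end{lemma}

\begin{proof}
Every cylinder of positive depth containing $q_*$ has bottom $q_*$.
The widths of these cylinders at $(t_n,a_n)$ decrease to $0$, with successive ratios at least $\tau$ by Lemma \ref{outer}.
For large $n$, one of them therefore lies in $[\tau\varepsilon c\rho^2,\varepsilon c\rho^2]$.
Let $\hat q_n$ be the top of that cylinder.

On $D_1\times\{|a+2|<0.01\}$, the function $\hat q_n-q_*$ has modulus less than $1$.
It has no zeros, since $(y_0,y_1)$ determines the past.
So $-\log|\hat q_n-q_*|$ is positive and harmonic, and its value at $(t_n,a_n)$ is $O(\log(1/|\rho|))$.
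By Harnack's inequality, it varies by $O(|\rho|\log(1/|\rho|))=o(1)$ within distance $O(\rho)$ of that point.
Thus a subsequence of the rescaled functions converges, and the limit has constant modulus, so it is constant.
\end{proof}

From now on $n$ belongs to this subsequence.
The function $A+\beta(A)$ has derivative at least $2/3$ on $(-\infty,-2]$ and vanishes at $-2$.
Define $A_0<-2$ and $r>2$ by
$$
A_0+\beta(A_0)+\gamma=0,\qquad r=\beta(A_0)+\gamma/2 .
$$
For $|Z|\le r$ we have $\operatorname{Re}(Z-A_0)\ge\gamma/2$ and $|Z-A_0|\le r-A_0<r^2$.
Hence $Z\mapsto\sqrt{Z-A}$ maps $D_r$ into a fixed compact subset of $H_r$ for all $A$ in a small complex disc $\mathcal A$ centered at $A_0$.
We take $\mathcal A$ so small that $\gamma/2<-A-\beta(A)<2\gamma$ at its real points.

Put $y_{kn}=t_n+\rho Y_k$.
Given signs $\xi_k$, write the equations for joining consecutive segments as
\begin{equation}\label{inner_eq}
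Y_k=\xi_k\sqrt{Y_k^2-G_n(y_{(k-1)n},y_{kn},y_{(k+1)n})/(c\rho^2)},\qquad Y_k\in\xi_kH_r .
\end{equation}
By Lemma \ref{rescale}, the radicand tends uniformly to $Y_{k+1}-A$.
So Lemma \ref{solve} applies for large $n$ and $A\in\mathcal A$, with constants independent of $n$.
A left boundary value $y_0$ may range over $D_6$, and a right boundary value $Y_k$ over $D_r$.

The two-sided sequences of signs give a basic set $\Lambda_a^{\mathrm{in}}$ of $\varphi_{a,b}^n$, by Remark \ref{horseshoe}.
For $\xi\in\{+,-\}^{\mathbb N}$ and $y_0=t\in D_6$, we get a function
$$
s_\xi(t,a)=y_1=S_n(t,t_n+\rho Y_1)
$$
with graph in $W^s(\Lambda_a^{\mathrm{in}})$.
By Lemma \ref{solve} (iii), as $n\to\infty$ the sequence $(Y_k)$ tends to the orbit of $Y\mapsto Y^2+A$ in $D_r$ with signs $(\xi_k)$, uniformly in $k,\xi,t,A$.
For real $A$, these orbits lie in $[-\beta(A),\beta(A)]$.
The two ends of this interval have the signs $({-}{+}{+}\cdots)$ and $({+}{+}{+}\cdots)$.

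\begin{lemma}\label{thick}
For large $n$ and real $A\in\mathcal A$, $\mathcal S=\{s_\xi\}$ is a Cantor family of thickness at least $1/(8K\sqrt\gamma)>1/\tau$.
\end{lemma}

\begin{proof}
On a cylinder of depth $k-1$ we have $y_1=\Sigma(t,Y_k)$, with one holomorphic function $\Sigma$ on $D_6\times D_r$.
By Lemma \ref{koebe}, applied to $y_0,\dots,y_{kn}$, the derivative $\partial_2\Sigma$ has no zeros, and $\kappa\le|\partial_2\Sigma|\le K\kappa$ on $T\times[-1,1]$ for some $\kappa>0$.
The halves are distinguished by the sign of $Y_k$, so one lies below the other.

In either half, continuing with $({+}{+}{+}\cdots)$ gives a member with $|Y_k|>1$.
Continuing with $({-}{+}{+}\cdots)$ gives one with
$$
|Y_k|=\sqrt{-\beta(A)-A}+o(1)<2\sqrt\gamma<1/2 .
$$
So both halves have width at least $\kappa/2$, and the gap between them is at most $4\sqrt\gamma K\kappa$.
\end{proof}

The last lemma is needed only for the homoclinic tangencies.
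Let $P_a\in\Lambda_a^{\mathrm{in}}$ be the fixed point of $\varphi_{a,b}^n$ with all signs $+$.

\begin{lemma}\label{connect}
For large $n$ and real $A\in\mathcal A$, $W^u(P_a)$ crosses $W^s(p_a)$ transversely.
\end{lemma}

\begin{proof}
By Lemma \ref{koebe} and Cauchy's estimate, $\partial_2S_n$ and its first derivatives in $t,t_+$ are $O(\rho)$ near $(t_*,t_*)$ when $a=a_n$.
Replacing $a_n$ by $a$, or adding $e_n$, changes derivatives by $O(\rho^2)$.
So if $t_-,t,t_+$ are real and within $\delta$ of $t_n$, and $n$ is large in terms of $\delta$, then
$$
\frac{\nabla G_n}{c\rho}=\bigl(o(1),\ 2Y+O(\delta)(1+|Y|),\ -1+O(\delta)\bigr).
$$
Fix a small $\delta$.
At such points with $Y\ge2$, every vector $(\dot t_-,\dot t,\dot t_+)$ annihilated by $dG_n$ then satisfies
\begin{equation}\label{cone}
|\dot t_-|\le|\dot t|,\quad\dot t\neq0\quad\Longrightarrow\quad\dot t_+/\dot t>2 .
\end{equation}

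By Koenigs' theorem, $W^u(P_a)$ has an analytic parameter $\zeta\in\mathbb R$ in which $\varphi_{a,b}^n$ acts as $\zeta\mapsto\mu\zeta$, with $|\mu|>1$.
Write the first coordinate on this curve as $y_0=t_n+\rho Y(\zeta)$.
Then $Y(0)=\beta(A)+o(1)>2$, and we may assume $Y'(0)>0$ by Remark \ref{horseshoe}.
Let $[0,\zeta_1)$ be the maximal interval on which $|\rho Y|<\delta$.
The identities
$$
G_n(y_{-2n},y_{-n},y_0)=0,\qquad y_1=q_*(y_0)+e_n(y_{-n},y_0)
$$
hold for small $\zeta$, hence on $[0,\zeta_1)$ by analyticity.

At $\zeta=0$, \eqref{cone} gives $\mu>2$.
So $v(\zeta)=\zeta Y'(\zeta)$ satisfies $v(\zeta)>2v(\zeta/\mu)>0$ for small $\zeta>0$.
Apply \eqref{cone} to $(v(\zeta/\mu^2),v(\zeta/\mu),v(\zeta))$.
It extends this inequality from any $(0,\zeta_0]$ to $(0,\mu\zeta_0]\cap(0,\zeta_1)$, and hence to all of $(0,\zeta_1)$.
Thus $Y$ is increasing there, and $\zeta_1$ is finite, since otherwise $Y$ would be unbounded.

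It follows that $W^u(P_a)$ contains a graph over the interval between $t_n+\rho Y(0)$ and $t_n+\delta\operatorname{sign}\rho$.
As $|dy_{-n}/dy_0|<1$, the second identity shows that its $C^1$ distance from $q_*$ tends to $0$ as $n\to\infty$.
By Proposition \ref{first} (ii), fix a transverse crossing on each side of $t_*$, within distance $\delta/2$.
Since $a\to a_*$, one of these persists on our graph for each large $n$.
\end{proof}

\section{Proof of Theorems \ref{thm_A} and \ref{thm_B}}

\begin{proof}[Proof of Theorem \ref{thm_A} {\rm(i)}]
Let $\hat s_n$ be the bottom of $\mathcal S$; its index does not depend on the real parameter $A\in\mathcal A$.
The derivative $\rho\,\partial_2S_n$ has no zeros and equals $c\rho^2>0$ at $(t_n,t_n,a_n)$.
So $\hat s_n$ is the member with the least $Y_1$.
This $Y_1$ tends to $-\beta(A)$ for $t\in T$ and real $A$, hence locally uniformly on $D_6\times\mathcal A$ by Vitali's theorem.
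Lemmas \ref{rescale} and \ref{leaf} now give
\begin{equation}\label{final}
\frac{\hat q_n-\hat s_n}{c\rho^2}\ \longrightarrow\ Y^2+A+\beta(A)+\gamma
\end{equation}
locally uniformly on $\mathbb C\times\mathcal A$.
At $(0,A_0)$, the limit vanishes, has a non-degenerate critical point in $Y$, and has positive derivative in $A$.
By the convexity in Subsection \ref{s_tangency}, for large $n$ there is therefore a real parameter $\hat a$, with $A\in\mathcal A$, at which
$$
\Delta(\hat q_n,\hat s_n)=0,\qquad\partial_a\Delta(\hat q_n,\hat s_n)>0 .
$$

Fix such an $n$, large enough for the preceding lemmas and for $\Lambda_a^{\mathrm{out}}$ to be defined, and put $w=n$.
As $w$ is even and $\Lambda_a^{\mathrm{out}}$ contains $p_a$, it is a basic set of $\varphi_{a,b}^w$.
We may also assume it disjoint from $\Lambda_a^{\mathrm{in}}$.
Indeed, the latter shrinks as $n\to\infty$ to the tangency point of Proposition \ref{first}, which is not in the hyperbolic set $\Lambda_{a_*}^{\mathrm{out}}$.

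Choose cylinders $[q',\hat q_n]$ and $[\hat s_n,s']$ so deep that $\partial_a\Delta>0$ on their product for all $a$ near $\hat a$.
At $\hat a$ we have $q'\prec\hat s_n$ and $\hat q_n\prec s'$.
So on some closed interval $J_b$ slightly to the right of $\hat a$,
$$
q'\prec\hat s_n\prec\hat q_n\prec s' .
$$
By Lemmas \ref{gap}, \ref{outer} and \ref{thick}, for each $a\in J_b$ these cylinders contain $q_\omega,s_\xi$ with $\Delta(q_\omega,s_\xi)=0$.
This is a generically unfolding quadratic tangency of $W^u(\Lambda_a^{\mathrm{out}})$ and $W^s(\Lambda_a^{\mathrm{in}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A} {\rm(ii)}]
Let $a'\in\operatorname{Int}J_b$, and let $q_\omega,s_\xi$ be the pair just found for $a'$.
We approximate them by functions as in Subsection \ref{s_tangency} with graphs in $W^u(p_a)$ and $W^s(p_a)$, uniformly for complex $t$ and for $a$ in a fixed complex neighborhood of $a'$.
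This suffices, because the simple zero $a'$ of $\Delta$ persists under such approximation.

For $q_\omega$, replace all sufficiently remote letters of its word by $L_+$, and use Lemma \ref{solve} (ii).

For $s_\xi$, let $\Pi(Y,a)$ be the point $(y_0,y_1)$ given by \eqref{inner_eq} with the sign $+$ for all $k<0$ and with $Y_0=Y\in D_r$.
This parametrizes a local unstable manifold of $P_a$.
By Lemma \ref{connect} and backward iteration, for $a=a'$ it crosses $W^s(p_a)$ transversely at some real $Y=Y^0$.
Near the crossing, an arc of $W^s(p_a)$ has a regular analytic equation $\psi(x,y,a)=0$, obtained by pulling back the graph of the word $L_+L_+\cdots$.
Then $Y^0$ is a simple zero of $\psi(\Pi(Y,a'),a')$.

Now solve \eqref{inner_eq} with the signs $\xi_1,\dots,\xi_l$ followed by $l$ signs $+$, and with the boundary values $y_0=t\in D_6$ and $Y_{2l+1}=Y$.
Put $N=(2l+1)n$.
By Lemma \ref{solve} (ii), $(y_N,y_{N+1})\to\Pi(Y,a)$ uniformly in $(t,Y,a)$ as $l\to\infty$.
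By Rouch\'e's theorem, for large $l$ and for $a$ in a fixed disc about $a'$, the equation $\psi(y_N,y_{N+1},a)=0$ has exactly one root $Y(t,a)$ in a fixed small disc about $Y^0$.
This root is holomorphic, and real for real $(t,a)$.
The resulting function $y_1(t,a)$ has its graph in $W^s(p_a)$, and tends uniformly to $s_\xi$ by Lemma \ref{solve} (ii).
\end{proof}

Theorem \ref{thm_B} (i) needs no tangencies: the reason for it is that one branch of $W^u(p_a)$ escapes to infinity.
We use a quadrilateral with stable and unstable sides, a device familiar from \cite{BCS}.

\begin{proposition}\label{no_srb}
For $a\in J_b$, every SRB measure $\nu$ of $\varphi=\varphi_{a,b}$ gives zero mass to the closure of $W^s(p_a)$.
\end{proposition}

\begin{proof}
The open set $\{y>\max(|x|,3)\}$ is forward invariant, and $y$ at least doubles there at each step.
The arc \eqref{arc} meets it at $t=5/2$.
By the Inclination Lemma, every point of $\mathrm{Cl}(W^s(p_a))$ is therefore a limit of points with unbounded forward orbits.

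The measure $\nu$ has no atoms, and it is hyperbolic of saddle type because $|b|<1$.
The densities of its unstable conditional measures are strictly positive \cite[Corollary 6.1.4]{LY}, so $W^u(z)\subset\operatorname{supp}\nu$ for almost every $z$.
Suppose that $\mathrm{Cl}(W^s(p_a))$ has positive measure.
By Pesin's stable manifold theorem, it contains a compact set $B$ of such points $z$, with $\nu(B)>0$, on which the local stable and unstable curves have uniform size and vary continuously in the $C^1$ topology.
Each of these curves has measure zero, since its forward or backward images shrink and $\nu$ has no atoms.

Take $B$ of small diameter.
Then the two outermost stable curves and the two outermost unstable curves through its points bound a closed quadrilateral $R\supset B$, with $\nu(\partial R)=0$.
The interior of $R$ meets $B$, so it contains a point with unbounded forward orbit.
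On the other hand, the unstable sides lie in the compact invariant set $\operatorname{supp}\nu$, and the images of the stable sides approach that set uniformly.
So all the Jordan curves $\varphi^k(\partial R)$, $k\ge0$, lie in one round disc.
The regions $\varphi^k(R)$ lie in the same disc, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The homoclinic set of $p_a$ lies in $\mathrm{Cl}(W^s(p_a))$ by the Inclination Lemma, so Proposition \ref{no_srb} proves (i).

For the rest we quote the following results.
Let a $C^\infty$ one-parameter family of surface diffeomorphisms generically unfold, at $a'$, a quadratic homoclinic tangency of a fixed point with eigenvalues $0<\lambda<1<\sigma$, $\lambda\sigma<1$.
Assume Sternberg's non-resonance conditions $\lambda^i\sigma^j\neq1$ for $i,j\ge1$, up to a finite order which is locally bounded in $(\lambda,\sigma)$.
Then every neighborhood of $a'$ contains
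\begin{itemize}
\item parameters with hyperbolic sinks of arbitrarily large period (\cite{R}, \cite[Chapter 3]{PT});
\item a set of positive Lebesgue measure of parameters with a H\'enon-like strange attractor supporting an SRB measure (\cite{MV}, \cite[Appendix A.2]{WY}).
\end{itemize}

We apply them to $\varphi_{a,b}^2$ at $p_a$.
Here $\sigma=\bigl(y_{a,b}+(y_{a,b}^2-b)^{1/2}\bigr)^2$ is strictly monotone in $a$, and $\lambda\sigma=b^2$.
So each resonance $b^{2i}\sigma^{j-i}=1$ occurs for at most one $a$, and the quoted results apply at all but finitely many points of the dense set $J'$.
Hence, for every $k$, the parameters with a hyperbolic sink of period greater than $k$ form an open dense subset of $J_b$.
The intersection $A_b^{(2)}$ of these sets satisfies (ii).
The second result gives a set of positive measure in each open subinterval of $J_b$ with rational ends, and the union $A_b^{(3)}$ of these sets satisfies (iii).
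\end{proof}

\end{document}
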